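\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\bs}{\backslash}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Irrm}{\mathrm{Irr}_{\mathrm{max}}}
\newcommand{\codim}{\mathrm{codim}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
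\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{orbits of symmetric subgroups and their intersections with Spaltenstein varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a simpler proof of a theorem of Ciubotaru, Nishiyama, and Trapa \cite{cnt}, which classifies the orbits of a symmetric subgroup on a partial flag variety by nilpotent orbits and components of Spaltenstein varieties. The proof consists of one dimension formula, used twice. It does not assume that the orbits to be classified are finite in number; this is part of the conclusion.

To state the theorem, let $K$ be the fixed group of an involution $\theta$ of a connected complex reductive group $G$. We allow $K$ to be disconnected. Let $\caP$ be a conjugacy class of parabolic subalgebras of $\frg$, and use $\perp$ for annihilators in $\frg^*$. For $\frp \in \caP$, put
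\[
V_\frp = (\frk+\frp)^\perp, \qquad \caN = \bigcup_{\frp \in \caP} V_\frp .
\]
(The cone $\caN$ is written $\caN^\theta_\caP$ in \cite{cnt}.) It contains finitely many $K$ orbits, a result of Kostant-Rallis \cite{kr} whose short proof we include. So exactly one of these orbits meets the vector space $V_\frp$ in a dense subset. This is the dense orbit in $K\cdot V_\frp$. It depends only on $Q = K\cdot\frp$, and is denoted $\Phi(Q)$.

The Spaltenstein variety of $\xi \in \caN$ is
\[
\caP_\xi = \{\frp \in \caP \mid \xi \in \frp^\perp\},
\]
the fiber over $\xi$ of the moment map $T^*\caP \to \frg^*$. Set
\[
d(\xi) = \dim(\caP) - \dim(K\cdot\xi),
\]
and let $\Irrm(\caP_\xi)$ be the (possibly empty) set of irreducible components of $\caP_\xi$ of dimension $d(\xi)$. The stabilizer $K_\xi$ permutes them through its component group $A_K(\xi)$. The theorem, \cite[Corollary 2.14]{cnt}, provides a bijection
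\begin{equation}
\label{e:main}
K\bs\caP \longrightarrow \coprod_i A_K(\xi_i)\bs \Irrm(\caP_{\xi_i}),
\end{equation}
where the $\xi_i$ represent the $K$ orbits on $\caN$. If $\Phi(Q) = K\cdot\xi_i$, the image of $Q$ is the fiber over $\xi_i$ of the closure of the conormal bundle $T^*_Q\caP$.

The proof in \cite{cnt} follows Steinberg's treatment of the variety of triples \cite{st}. It starts from the theorem of Wolf and Matsuki that $K\bs\caP$ is finite (\cite{wolf}, \cite{mat}; a short algebraic proof is in \cite{mil}). This makes the union of the conormal bundles a variety of pure dimension $\dim(\caP)$. One then matches its components, modulo the component group of $K$, with the saturations of components of the $\caP_\xi$. The later treatments known to us, such as \cite{fn}, work with the same variety. To count the fibers of $\Phi$, \cite{cnt} appeals either to Rossmann's action of the Weyl group on its homology \cite{ross}, or to the results of Borho-MacPherson \cite{bm}, which rest on the decomposition theorem. This suggests two questions:
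\begin{enumerate}
\item[(1)] Can \eqref{e:main} be obtained with no prior information about $K \bs \caP$, and so without the components of the conormal variety?
\item[(2)] Can the fibers of $\Phi$ be counted directly from the definition of Springer's representations?
\end{enumerate}

We answer (1) in Section \ref{s:param} by intersecting $Q$ with $\caP_\xi$ inside $\caP$. Whenever the intersection is nonempty,
\begin{equation}
\label{e:dim}
\dim(Q\cap\caP_\xi) = d(\xi) - \codim_{V_\frp}\bigl((K\cdot\xi)\cap V_\frp\bigr).
\end{equation}
This takes a few lines to prove, and holds for every closed subgroup $K$. For the diagonal of $G\times G$, it gives $\dim(\caP_\xi)\le d(\xi)$. For $K$ itself, it then says that $Q$ meets an element of $\Irrm(\caP_\xi)$ densely if and only if $\Phi(Q) = K\cdot\xi$. The bijection, Corollary \ref{c:param}, follows because the orbits partition $\caP$.

The argument of \cite{cnt} is itself short once its prerequisites are granted, and it also computes a dimension in two ways. What we remove is the Wolf-Matsuki theorem, the analysis of the conormal variety, and all reference to the component group of $K$. Beyond generalities on algebraic groups, we use only the Bruhat decomposition and the Jordan normal form. The involution is needed only to see that $K\bs\caN$ is finite, so the result extends to all closed subgroups with that property. The individual devices are classical and are credited in Remark \ref{r:credit}.

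Section \ref{s:count} answers (2) by a rank one calculation. It is not needed for \eqref{e:main}. Section \ref{s:example} contains two examples.

\section{intersecting $K$ orbits with $\caP_\xi$}
\label{s:param}

Our goal in this section is Corollary \ref{c:param}. Until Proposition \ref{p:kr}, $K$ may be any closed subgroup of $G$, with $V_\frp$, $\caN$, and $d(\xi)$ defined as above.

\begin{lemma}
\label{l:dim}
Let $Q = K\cdot\frp$ be an orbit on $\caP$ and $\caO = K\cdot\xi$ an orbit on $\caN$. Then $Q\cap\caP_\xi$ is nonempty if and only if $\caO\cap V_\frp$ is, and in that case \eqref{e:dim} holds. Thus $\dim(Q\cap\caP_\xi)\le d(\xi)$, with equality exactly when $\caO\cap V_\frp$ is dense in $V_\frp$.
\end{lemma}

\noindent{\bf Proof.}
Let $M = \{k\in K \mid k\cdot\xi\in\frp^\perp\}$. The map $k\mapsto k^{-1}\cdot\frp$ takes $M$ onto $Q\cap\caP_\xi$, and its fibers are cosets of the stabilizer $K_\frp$. The map $k\mapsto k\cdot\xi$ takes $M$ onto $\caO\cap V_\frp$, and its fibers are cosets of $K_\xi$. So if $M$ is nonempty,
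\[
\dim(Q\cap\caP_\xi)-\dim(Q) = \dim(M)-\dim(K) = \dim(\caO\cap V_\frp)-\dim(\caO).
\]
Now substitute $\dim(Q) = \dim\bigl((\frk+\frp)/\frp\bigr) = \dim(\caP)-\dim(V_\frp)$.
\qed

\medskip

Fix $\xi\in\caN$, and apply the lemma to the diagonal subgroup of $G\times G$, the variety $\caP\times\caP$, and the functional $(\xi,-\xi)$. The Spaltenstein variety is $\caP_\xi\times\caP_\xi$, and by the Bruhat decomposition it is covered by finitely many orbits. Hence $2\dim(\caP_\xi)\le 2\dim(\caP)-\dim(G\cdot\xi)$. The form $\xi([x,y])$ is nondegenerate on $\frg/\frg_\xi$ and vanishes for $x,y\in\frk$, so $2\dim(K\cdot\xi)\le\dim(G\cdot\xi)$. Therefore
\begin{equation}
\label{e:bound}
\dim(\caP_\xi)\le d(\xi).
\end{equation}

By a {\em $K_\xi$-component} of $\caP_\xi$ we mean the union of an $A_K(\xi)$ orbit of irreducible components. Those of dimension $d(\xi)$ are identified with the elements of $A_K(\xi)\bs\Irrm(\caP_\xi)$. For $Q = K\cdot\frp$, we have $T^*_Q\caP = K\cdot(\{\frp\}\times V_\frp)\subset\caP\times\frg^*$, and we set
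\[
C(Q) = \{\frq\in\caP \mid (\frq,\xi)\in\ol{T^*_Q\caP}\}.
\]

\begin{prop}
\label{p:param}
Suppose $K$ has finitely many orbits on $\caN$, so that $\Phi$ is defined. Then $K\bs\caP$ is finite. For each $\xi\in\caN$, the map $Q\mapsto C(Q)$ is a bijection from $\Phi^{-1}(K\cdot\xi)$ to the set of $K_\xi$-components of $\caP_\xi$ of dimension $d(\xi)$. Its inverse takes $F$ to the unique $K$ orbit meeting $F$ in a dense subset.
\end{prop}

\noindent{\bf Proof.}
Write $\caO = K\cdot\xi$. For a $K_\xi$-component $F$ of any dimension, let $\wt F = K\cdot(F\times\{\xi\})$. The surjection
\[
K\times\caP\longrightarrow\caP\times\caO,\qquad (k,\frq)\mapsto(k\cdot\frq,\,k\cdot\xi),
\]
is open, since the orbit map $K\to\caO$ is flat. The preimage of $\wt F$ is $K\times F$. So $\wt F$ is closed in $\caP\times\caO$, and its fiber over $\xi$ is $F$.

Suppose $Q = K\cdot\frp$ and $\Phi(Q) = \caO$. The set $\{\frp\}\times(\caO\cap V_\frp)$ is dense in $\{\frp\}\times V_\frp$, hence irreducible. It is covered by the finitely many $\wt F$, so it lies in one of them. The closure of that $\wt F$ in $\caP\times\frg^*$ is $K$ stable, and therefore contains $\ol{T^*_Q\caP}$. Taking fibers over $\xi$ gives
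\[
Q\cap\caP_\xi\subset C(Q)\subset F.
\]
The left-hand side has dimension $d(\xi)$ by Lemma \ref{l:dim}, while $\dim(F)\le d(\xi)$ by \eqref{e:bound}. So $Q$ meets some irreducible component of $F$ densely, and by $K_\xi$ invariance it meets all of them densely. Since $C(Q)$ is closed, $C(Q) = F$, and $\dim(F) = d(\xi)$.

Two disjoint locally closed sets cannot both be dense in $F$, so $Q\mapsto C(Q)$ is injective on $\Phi^{-1}(\caO)$. Thus every fiber of $\Phi$ is finite, and so is $K\bs\caP$.

Finally let $F$ be a $K_\xi$-component of dimension $d(\xi)$. By the finiteness just proved, some orbit $Q$ meets $F$ in dimension $d(\xi)$. Lemma \ref{l:dim} gives $\Phi(Q) = \caO$. The $K_\xi$-components $C(Q)$ and $F$ both contain $Q\cap F$, so they share an irreducible component and are equal.
\qed

\medskip

From now on $K = G^\theta$. It remains to check the hypothesis of the proposition, which is already implicit in the statement of \eqref{e:main}. Write $\frg = \frk\oplus\frs$ for the eigenspace decomposition of $\theta$, and identify $\frg^*$ with $\frg$ by a nondegenerate symmetric form invariant under $G$ and $\theta$. Then $\frk^\perp = \frs$, and $\frp^\perp$ is the Lie algebra of the unipotent radical of the corresponding parabolic subgroup.

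\begin{prop}[\cite{kr}]
\label{p:kr}
The group $K = G^\theta$ has finitely many orbits on $\caN$.
\end{prop}

\noindent{\bf Proof.}
Embed $G$ in some $\GL(E)$, and let $\frm$ be a $G$ stable complement to $\frg$ in $\mathfrak{gl}(E)$. The elements of $\caN$ are nilpotent matrices, so they lie in finitely many $\GL(E)$ conjugacy classes $J$. For $\xi\in J\cap\frs$, the operator $\mathrm{ad}(\xi)$ maps $\frk$, $\frs$, and $\frm$ into $\frs$, $\frk$, and $\frm$ respectively. Hence
\[
T_\xi(J\cap\frs)\subset[\mathfrak{gl}(E),\xi]\cap\frs = [\frk,\xi] = T_\xi(K\cdot\xi).
\]
So every $K$ orbit on the variety $J\cap\frs$ is open, and there are finitely many.
\qed

\begin{cor}[{\cite[Corollary 2.14]{cnt}}]
\label{c:param}
Choose a point $\xi_i$ in each $K$ orbit on $\caN$. To $Q\in K\bs\caP$ attach the index $i$ with $\Phi(Q) = K\cdot\xi_i$, together with the set of irreducible components of the fiber of $\ol{T^*_Q\caP}$ over $\xi_i$. This defines a bijection
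\[
K\bs\caP\longrightarrow\coprod_i A_K(\xi_i)\bs\Irrm(\caP_{\xi_i}).
\]
Moreover, that fiber is the closure of $Q\cap\caP_{\xi_i}$.
\end{cor}

\noindent{\bf Proof.}
Combine Propositions \ref{p:param} and \ref{p:kr}.
\qed

\begin{remark}
\label{r:credit}
In \cite{cnt}, the corollary for the full flag variety is attributed to Springer. The two maps in Lemma \ref{l:dim} are modeled on those Spaltenstein used to compare Springer fibers with orbital varieties (\cite[II.2]{sp}; see \cite[Section 2.2]{dr}). Bounding the dimension of a Springer fiber through its square is Steinberg's idea \cite{st}. For the diagonal acting on pairs of Borel subalgebras, the description of the bijection by dense intersections is also known \cite[Section 2.1]{dr}. The proof of Proposition \ref{p:kr} is Richardson's tangent space argument \cite{ri}. The finiteness assertion of Proposition \ref{p:param} can also be deduced from the criterion of Aizenbud-Gourevitch \cite[Theorem B]{ag}.
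\end{remark}

\section{counting the fibers of $\Phi$}
\label{s:count}

Here we recover the formula of \cite{cnt} for the cardinality of the fibers of $\Phi$, as Proposition \ref{p:count}. We keep the identification of $\frg^*$ with $\frg$, and fix $\xi\in\caN$.

We first recall the definition of Springer's representations. Let $\caB$ be the full flag variety and $W$ the Weyl group. By results of Steinberg and Spaltenstein (see \cite[Section 2.1]{dr}), $\caB_\xi$ has pure dimension
\[
e = \dim(\caB)-\tfrac12\dim(G\cdot\xi).
\]
So its components form a basis of $\Sp(\xi) = H_{2e}(\caB_\xi,\C)$, which $A_K(\xi)$ permutes. If $f$ is a small proper surjection from a smooth irreducible variety, then $Rf_*\C$ is, up to shift, the intersection complex of its restriction to any smooth dense open set over which $f$ is a covering \cite[Section 6.2]{gm}. In particular, deck transformations extend uniquely to automorphisms of $Rf_*\C$. Following Lusztig \cite{lu}, one applies this to the small map
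\[
\wt\frg = \{(\frb,x) \mid x\in\frb\in\caB\}\longrightarrow\frg,
\]
which is a $W$ covering over the regular semisimple elements. Taking the stalk at $\xi$ and dualizing gives an action of $W$ on $\Sp(\xi)$. It commutes with $A_K(\xi)$, and $\Sp(0) = \sgn$.

For a simple root $\alpha$, let $\caP^\alpha$ be the variety of parabolic subalgebras of type $\alpha$. Call the fibers of $\caB\to\caP^\alpha$ the {\em $\alpha$-lines}. The next lemma is a consequence of the formulas of Kazhdan-Lusztig \cite{kl} and Hotta \cite{ho}, and is the rank one case of the result of \cite{bm} used in \cite{cnt}. It is all that we need, and we prove it directly.

\begin{lemma}
\label{l:rankone}
The $(-1)$-eigenspace of $s_\alpha$ on $\Sp(\xi)$ is spanned by the components of $\caB_\xi$ which are unions of $\alpha$-lines.
\end{lemma}

\noindent{\bf Proof.}
The map $\wt\frg\to\frg$ factors through
\[
f:\wt\frg\longrightarrow\{(\frq,x) \mid x\in\frq\in\caP^\alpha\}.
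\]
Locally over $\caP^\alpha$, $f$ is the product of $\wt{\mathfrak{sl}}_2\to\mathfrak{sl}_2$ with the identity map of a smooth variety. So $f$ is small, and its deck transformation extends to an involution $s$ of $Rf_*\C$. By uniqueness, $s$ induces the Springer action of $s_\alpha$. It fixes the global section $1$ of $f_*\C$. It acts on $R^2f_*\C$ by $-1$, since $\Sp(0) = \sgn$ for $\mathfrak{sl}_2$.

Since $\xi$ is nilpotent, the fiber of $f$ over a point $(\frq,\xi)$ is either a point or an $\alpha$-line. Let $L\subset\caB_\xi$ be the union of these lines. It is closed, and is a $\mathbb{P}^1$ bundle over $Y = f(L)$. On $f(\caB_\xi\setminus L)$, the complex $Rf_*\C$ is the constant sheaf generated by $1$. So $s$ acts trivially on $H^*_c(\caB_\xi\setminus L)$, and the long exact sequence shows that $H^{2e}(\caB_\xi)\to H^{2e}(L)$ is an isomorphism on $(-1)$-eigenspaces. As $\dim(Y)<e$, we have
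\[
H^{2e}(L) = H^{2e-2}(Y,R^2f_*\C),
\]
on which $s = -1$. Dually, the $(-1)$-eigenspace in $\Sp(\xi)$ is $H_{2e}(L)$. It is spanned by the $e$-dimensional components of $L$, which are exactly the components of $\caB_\xi$ that are unions of $\alpha$-lines.
\qed

\medskip

Let $I$ be the set of simple roots of the Levi factor for $\caP$, and let $W(\caP)$ be generated by the $s_\alpha$ with $\alpha\in I$. As in \cite{cnt}, write $\Sp(\xi)^{A_K} = \Hom_{A_K(\xi)}(\Sp(\xi),\C)$.

\begin{prop}[{\cite[Proposition 2.10]{cnt}}]
\label{p:count}
For every $\xi\in\caN$,
\begin{align*}
\#\Phi^{-1}(K\cdot\xi) &= \dim\Hom_{W(\caP)}\bigl(\sgn,\Sp(\xi)^{A_K}\bigr)\\
&= \dim\Hom_W\bigl(\ind_{W(\caP)}^W(\sgn),\Sp(\xi)^{A_K}\bigr).
\end{align*}
\end{prop}

\noindent{\bf Proof.}
The eigenspaces in Lemma \ref{l:rankone} are spanned by subsets of a single basis. So the subspace of $\Sp(\xi)$ on which $W(\caP)$ acts by $\sgn$ is spanned by the components which are unions of $\alpha$-lines for every $\alpha\in I$. Any two points in a fiber of $\pi:\caB\to\caP$ are joined by a chain of such lines, so these are the components which are unions of fibers of $\pi$. Since $\frp$ is spanned by its Borel subalgebras, $\pi^{-1}(\frp)\subset\caB_\xi$ if and only if $\frp\in\caP_\xi$. The components in question are therefore the $\pi^{-1}(C)$, with $C$ a component of $\caP_\xi$ of dimension $\dim(\caP)-\frac12\dim(G\cdot\xi)$.

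Both $\frk$ and $\frs$ are isotropic for $\xi([x,y])$, and together they span $\frg$. So $\dim(K\cdot\xi) = \frac12\dim(G\cdot\xi)$, and the dimension above is $d(\xi)$. Thus the $\sgn$ subspace is the permutation representation of $A_K(\xi)$ on $\Irrm(\caP_\xi)$. Its space of invariant functionals has dimension equal to the number of orbits, which is $\#\Phi^{-1}(K\cdot\xi)$ by Proposition \ref{p:param}. Frobenius reciprocity gives the last expression.
\qed

\section{examples}
\label{s:example}

\begin{example}
Let $(E,\omega)$ be a symplectic space of dimension $2n\ge4$, written as a sum of Lagrangian subspaces $E_+\oplus E_-$. Take $G = \Sp(E)$, $K = \GL(E_+)$, and $\caP = \mathbb{P}(E)$. Identify $\frg^*$ with $S^2E$. Then $\frk^\perp = S^2E_+\oplus S^2E_-$, and the stabilizer $\frp$ of $[v]$ has $\frp^\perp = \{vw \mid \omega(v,w) = 0\}$. Choose independent $x,x'\in E_+$ and independent $y,y'\in E_-$ with $\omega(x,y) = 0$. There are six orbits on $\caN$:
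\[
\begin{array}{c|c|c|c}
\xi & d(\xi) & \caP_\xi & \Phi^{-1}(K\cdot\xi)\\ \hline
0 & 2n-1 & \mathbb{P}(E) & \text{the open orbit}\\
x^2 & n-1 & \{[x]\} & \text{empty}\\
y^2 & n-1 & \{[y]\} & \text{empty}\\
xx' & 0 & \{[x],[x']\} & \mathbb{P}(E_+)\\
yy' & 0 & \{[y],[y']\} & \mathbb{P}(E_-)\\
x^2-y^2 & 0 & \{[x+y],[x-y]\} & K\cdot[x+y]
\end{array}
\]
In each of the last three rows, $K_\xi$ interchanges the two points of $\caP_\xi$, and the corresponding orbit is simply the one containing them. The second row shows the role of the codimension in \eqref{e:dim}. The orbit $\mathbb{P}(E_+)$ does meet $\caP_\xi$. But at $[x]$ we have $V_\frp = xE_+$, which $K\cdot x^2$ meets only in $\C^\times x^2$. So \eqref{e:dim} reads $0 = (n-1)-(n-1)$. For $n = 2$, the table agrees with the case $\caP_\beta$ of \cite[Example 3.3]{cnt}.
\end{example}

\begin{example}
The subgroup $K$ of type $\mathrm{G}_2$ in $G = \mathrm{SO}(7,\C)$ is not symmetric. Here $\frk^\perp$ is the seven-dimensional representation of $K$. Its nilpotent elements are null for the invariant form, and the nonzero null vectors form a single $K$ orbit. So $\caN$ contains at most two orbits, and Proposition \ref{p:param} parametrizes $K\bs\caP$ for every $\caP$.
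\end{example}

\end{document}
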